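\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[round]{natbib}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Shortlist AdaPT: An interactive procedure for multiple testing under unknown dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The AdaPT procedure of Lei and Fithian controls the false discovery rate (FDR) for an arbitrary analyst when the null $p$-values are independent. We show that this guarantee collapses under weak dependence: for autoregressive $z$-scores with any fixed nonzero coefficient, some analyst drives the FDR to one. We then show that, when discoveries are sparse, a simple change restores it. The analyst is shown only the $N$ most extreme of the $n$ masked $p$-values, and is otherwise unrestricted. We prove a finite-sample FDR bound for this protocol. For Gaussian data it depends on the correlation matrix only through its extreme eigenvalues. If $N=n^{1-\beta}$ and $\lambda_{\max}=n^{\omega}$, the required correction vanishes when $\omega<\beta\lambda_{\min}$, and the protocol can fail when $\omega>\beta\lambda_{\min}$. After a randomization step, the bound also covers singular correlation matrices and non-Gaussian $p$-values with an unknown dependency graph. The key fact is that the signs of the extreme null statistics are close to fair coins in relative entropy. Under mild conditions, a simple analyst asymptotically matches the best threshold surface in any class of size $e^{o(N)}$.
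\end{abstract}

\section{Introduction}

\subsection{Interactive multiple testing}

Suppose that each of $n$ hypotheses comes with a $p$-value $p_i$ and a predictor $x_i$. The AdaPT procedure of \citet{LF} lets an analyst find out from the data which hypotheses deserve attention. She starts from the folded values $\min\{p_i,1-p_i\}$ and discards hypotheses in any order she likes, learning the $p$-value of each one she discards. Among the hypotheses that remain, the number of large $p$-values estimates the number of small null $p$-values. The resulting FDR guarantee requires nothing of the analyst's models or judgment.

It does require the null $p$-values to be independent. In genomics and imaging they rarely are, and their joint law is seldom known. Lei and Fithian raise this problem in their Section~6.2, where they warn that local random effects may be mistaken for signal.

\subsection{Why weak dependence is not enough}

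For a fixed rejection region, a law of large numbers justifies the mirror estimate. An interactive analyst, however, can choose among exponentially many regions, and each discarded $p$-value tells her something about its masked neighbours. Theorem~\ref{thm:plain} shows how serious this is. If the correlation matrix is well conditioned and its squared off-diagonal entries sum to order $n$, there is an analyst who makes order $n$ rejections under the global null. Lowering the nominal level by a constant factor does not help.

The information she exploits comes from the many unremarkable $p$-values in the middle of the unit interval. When discoveries are sparse, these hypotheses are not candidates for rejection, and we can withhold them.

\subsection{Shortlist AdaPT: a protocol for dependent data}

Let $\xi_i=1$ if $p_i<1/2$ and $\xi_i=-1$ otherwise, and record the folded $p$-value to finite precision:
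\[
m_i=n^{-2}\big\lceil n^2\min\{p_i,1-p_i\}\big\rceil .
\]
Order the hypotheses by increasing $m_i$, breaking ties by index. The first $N$ form the \emph{shortlist} $S$. Algorithm~\ref{alg} runs the threshold-free form of AdaPT on $S$ and requires at least $r$ rejections. The $p$-values outside $S$ are never shown.

\begin{algorithm}[ht]
\caption{Shortlist AdaPT}\label{alg}
\textbf{Input:} $(x_i,p_i)_{i\le n}$, list length $N$, minimum count $r\ge1$, level $\alpha\in(0,1)$
\begin{algorithmic}[1]
\State Show the analyst all predictors, the set $S$ and $(m_i)_{i\in S}$; set $M_0\gets S$
\For{$t=0,\ldots,N-1$}
\State Announce $R_t\gets\#\{i\in M_t:\xi_i=1\}$ and $A_t\gets\#\{i\in M_t:\xi_i=-1\}$
\If{$R_t\ge r$ and $(1+A_t)/R_t\le\alpha$}
\State Reject $\{i\in M_t:\xi_i=1\}$ and stop
\EndIf
\State The analyst picks $i\in M_t$ and is told $\xi_i$; set $M_{t+1}\gets M_t\setminus\{i\}$
\EndFor
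\State Reject nothing
\end{algorithmic}
\end{algorithm}

Our main result, Theorem~\ref{thm:fdr}, states that for every analyst
\[
\FDR\le\alpha+b/r,
\]
with an explicit number $b$. Running the algorithm at level $\alpha-b/r$ therefore gives FDR at most $\alpha$. For Gaussian data with $\lambda_{\min}$ fixed and $N=n^{1-\beta}$, we have $b=o(N)$ as soon as
\begin{equation}\label{eq:threshold}
\lambda_{\max}\le (n/N)^{\lambda_{\min}-\delta}\qquad\text{for some fixed }\delta>0 .
\end{equation}
Individual correlations need not be small, $\lambda_{\max}$ may grow polynomially, and the procedure need not know which statistics are correlated. The analyst is allowed to know this and to use it against us. Theorem~\ref{thm:sharp} shows that the exponent $\lambda_{\min}$ in \eqref{eq:threshold} cannot be increased.

\subsection{Related work}

The closest work on mirror estimates under dependence is \citet{Zhang}. That paper shows that the knockoff+ threshold of \citet{BC} fails under Gaussian equicorrelation, and gives corrections based on total variation or on conditional sign odds, following \citet{BCS}. Those odds are computed given all the other statistics. For autoregressive $z$-scores they do not approach one. We instead control an average of the odds given only the shortlist.

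Other approaches restrict the analyst or need more knowledge of the dependence. \citet{ZC} obtain asymptotic control for a particular parametric fit under mixing conditions. Cross-weighting \citep{IH} permits arbitrary learning algorithms, but needs a known partition into independent folds. Conditional calibration \citep{FL} needs a specified joint model. We know of no earlier guarantee with a vanishing correction for an unrestricted analyst and unknown correlations of constant size.

That light-tailed extremes behave almost independently is a classical idea. \citet{CH} and \citet{HW} used it to explain the robustness of standard multiple testing procedures. We need a version that holds against all predictors and assumes only spectral bounds. The quantity we bound resembles the term $b_3$ of \citet{AGG}. Limiting an analyst's bias by limiting her information goes back to \citet{Dwork} and \citet{RZ}. Our proof combines Gaussian hypercontractivity \citep{Nelson}, the Gaussian Brascamp--Lieb inequality in the form of \citet{CDP}, and its entropic dual \citep{CCE}.

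\subsection{Outline}

Section~\ref{sec:procedure} proves FDR control. Section~\ref{sec:limits} gives the two negative results. Section~\ref{sec:implementation} treats power and the choice of $N$, and Section~\ref{sec:discussion} describes what remains open. Proofs not given in the text are in the appendix.

\section{The Shortlist AdaPT procedure}\label{sec:procedure}

\subsection{Notation and assumptions}

Let $\cH_0$ be the set of true nulls and $n_0=|\cH_0|$. Throughout, the null $p$-values are uniform, $n_0\ge n/2$, and $1\le N\le n/6$. The predictors are fixed. An \emph{analyst} is any rule that picks the next index from what has been shown so far and from independent private randomness. The rule may depend on $\cH_0$ and on the joint law of the data.

Write $\gamma$ for the standard Gaussian measure on $\R^d$, where $d$ is arbitrary. Let $\sigma\in(0,1)$, $\rho=1-\sigma^2$ and $\kappa\ge1$.

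\medskip\noindent\textbf{Condition $D(\sigma,\kappa)$.}
The $p$-values can be realized so that
\[
p_i=P_i\big(\sqrt\rho\,U_i+\sigma W_i\big),\qquad i\in\cH_0,
\]
where the functions $P_i$ are measurable, each $U_i$ and each $W_i$ has law $\gamma$, and the following hold.
\begin{enumerate}
\item[(a)] The $W_i$ are mutually independent, and jointly independent of $\big(U,(p_j)_{j\notin\cH_0}\big)$, where $U=(U_i)_{i\in\cH_0}$.
\item[(b)] For all measurable $f_i\ge0$,
\begin{equation}\label{eq:holder}
\E\prod_{i\in\cH_0}f_i(U_i)\le\prod_{i\in\cH_0}\big\{\E f_i(U_i)^\kappa\big\}^{1/\kappa}.
\end{equation}
\end{enumerate}

Here $\sigma^2$ is the share of the noise that is private to each hypothesis, and $\kappa$ acts as a cluster size. The non-null $p$-values may depend on one another and on $U$ in any way.

\medskip\noindent\textbf{Example 1: Gaussian data.}
Let each $p_i$ be a function of $\eps_i\in\R^d$, with means and scales absorbed into the function. Suppose $(\eps_1,\ldots,\eps_n)$ is centred Gaussian, and that its covariance $\Sigma$ has identity diagonal blocks and satisfies $\sigma^2I\preceq\Sigma\preceq LI$. This includes one-sided and two-sided $z$-tests. It also includes $t$-tests and $F$-tests computed from $d$ independent Gaussian samples with a common correlation matrix $C$, for which $\Sigma=C\otimes I_d$.

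In law, $\eps=\sqrt\rho\,U+\sigma W$, where $U$ has covariance $(\Sigma-\sigma^2I)/\rho$. Theorem~1(i) of \citet{CDP} states that \eqref{eq:holder} holds for centred jointly Gaussian blocks with standard marginals whose joint covariance is at most $\kappa I$. Hence $D(\sigma,\kappa)$ holds with
\[
\kappa=(L-\sigma^2)/(1-\sigma^2).
\]

\noindent\textbf{Example 2: randomized $p$-values.}
Suppose the raw null $p$-values $p_i^{\circ}$ are uniform and can be split into $\kappa$ classes, each consisting of mutually independent variables. The classes need not be known, and they exist whenever there is a dependency graph of maximum degree less than $\kappa$. H\"older's inequality across the classes gives \eqref{eq:holder} for $U_i=\Phi^{-1}(1-p_i^\circ)$. By the theorem just quoted, \eqref{eq:holder} also holds for $p$-values computed from Gaussian data with $\Sigma\preceq\kappa I$, even if $\Sigma$ is singular.

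In either case, choose $\sigma$, draw independent standard normal $W_i$ that are kept from the analyst, and put
\[
p_i=1-\Phi\big\{\sqrt\rho\,\Phi^{-1}(1-p_i^\circ)+\sigma W_i\big\},\qquad i\le n .
\]
These $p$-values satisfy $D(\sigma,\kappa)$. The cost is that a $z$-score with law $N(\mu,1)$ becomes one with law $N(\sqrt\rho\,\mu,1)$.

\subsection{FDR control}

Fix any $\theta\in(0,1/2]$ and define
\begin{equation}\label{eq:b}
\begin{gathered}
a=\frac{\sigma^2(1-\theta)}{1-\sigma^2\theta},\qquad
\eta=\Big\{4\kappa\,(\log n)\Big(\frac{6N}{n}\Big)^{a}\Big\}^{\theta},\\
b=\sqrt{2N\{7N\eta+5+2\log(N+1)\}} .
\end{gathered}
\end{equation}
We use the variational inequality for relative entropy,
\begin{equation}\label{eq:dv}
\E_QF\le\KL(Q\,\|\,P)+\log\E_Pe^F .
\end{equation}
Let $Tf(u)=\int f(\sqrt\rho\,u+\sigma w)\,\gamma(dw)$. Then $\int Tf\,d\gamma=\int f\,d\gamma$, and the theorem of \citet{Nelson} states that
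\begin{equation}\label{eq:nelson}
\|Tf\|_{L^q(\gamma)}\le\|f\|_{L^{1+\rho(q-1)}(\gamma)},\qquad q>1 .
\end{equation}

The following lemma says that a message of small entropy cannot change the probabilities of many rare events by much.

\begin{lemma}\label{lem:rare}
Assume \eqref{eq:holder}. Let $O$ take finitely many values and have entropy at most $h$. For $i\in\cH_0$, let $O_i$ be a function of $O$, and let $g_i$ be the conditional density of $U_i$ given $O_i$, relative to $\gamma$. Let $k_i=T\1_{D_i}$, where $\gamma(D_i)=\pi>0$, and put $\lambda=n_0\pi$. Then
\[
\sum_{i\in\cH_0}\E\int k_i\,|g_i-1|\,d\gamma\le2\lambda\big(\kappa\,h\,\pi^a/\lambda\big)^\theta .
\]
\end{lemma}

\begin{proof}
Let $g_{i,o}$ be the density of $U_i$ given $O=o$. Apply \eqref{eq:dv} with $Q$ the law of $U$ given $O=o$, $P$ the law of $U$, and $F=\kappa^{-1}\sum_i\log g_{i,o}(U_i)$. By \eqref{eq:holder}, $\E_Pe^F\le1$. Averaging over $o$ gives $\sum_iI(U_i;O)\le\kappa I(U;O)\le\kappa h$. By data processing, the mutual informations $\iota_i=I(U_i;O_i)$ satisfy
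\begin{equation}\label{eq:info}
\sum_{i\in\cH_0}\iota_i\le\kappa h .
\end{equation}

Put $q=1/(1-\theta)$. H\"older's inequality gives
\[
\E\int k_i|g_i-1|\,d\gamma\le
\Big\{\E\int k_i^q(g_i+1)\,d\gamma\Big\}^{1-\theta}
\Big\{\E\int\frac{|g_i-1|^{1/\theta}}{(g_i+1)^{1/\theta-1}}\,d\gamma\Big\}^{\theta}.
\]
Since $\E g_i=1$, the first factor equals $2^{1-\theta}\|k_i\|_q$. By \eqref{eq:nelson},
\[
\|k_i\|_q\le\pi^{(1-\theta)/(1-\sigma^2\theta)}=\pi^{1-\theta+a\theta}.
\]
Since $1/\theta\ge2$, the integrand in the second factor is at most $(g_i-1)^2/(g_i+1)\le2(\sqrt{g_i}-1)^2$. Every density $g$ satisfies $\int(\sqrt g-1)^2d\gamma\le\int g\log g\,d\gamma$, so the second factor is at most $(2\iota_i)^\theta$. Summing over $i$, and using \eqref{eq:info} and concavity, gives the bound $2\pi^{1-\theta+a\theta}n_0(\kappa h/n_0)^\theta$, as claimed.
\end{proof}

Let $S_0=S\cap\cH_0$, and let $\cG$ be the $\sigma$-field generated by $S$, $(m_i)_{i\in S}$ and $(\xi_i)_{i\in S\setminus S_0}$. Define
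\[
K=\E\,\KL\Big(\text{law of }(\xi_i)_{i\in S_0}\text{ given }\cG\;\Big\|\;\text{uniform law on }\{-1,1\}^{S_0}\Big).
\]
Under independence $K=0$. If $S_0=S$ and a few signs determine the rest, $K$ is about $N\log2$.

\begin{theorem}\label{thm:entropy}
Under $D(\sigma,\kappa)$, we have $K\le7N\eta+5$.
\end{theorem}

\begin{proof}
\emph{Reduction to one sign.} On the event $i\in S_0$, let $\delta_i=\E[\xi_i\mid\cG,(\xi_j)_{j\in S_0\setminus\{i\}}]$. A sign with mean $\delta$ has entropy at least $(1-|\delta|)\log2$. Also, the entropy of a vector is at least the sum of the entropies of each coordinate given all the others. Applying both facts conditionally on $\cG$ gives
\begin{equation}\label{eq:loo}
K\le(\log2)\sum_{i\in\cH_0}\E\big[\1\{i\in S\}|\delta_i|\big]=(\log2)\sum_{i\in\cH_0}\E[\xi_i\psi_i],
\end{equation}
where $\psi_i=\1\{i\in S\}\operatorname{sign}(\delta_i)$.

\emph{The message.} Let $O$ list the triples $(j,m_j,\xi_j)$ of the first $N+1$ hypotheses in our ordering. Let $O_i$ list those of the first $N$ hypotheses other than $i$. Then $O_i$ is a function of $O$, and also a function of $(p_j)_{j\ne i}$. The pair $(m_i,O_i)$ determines whether $i\in S$. If $i\in S$, it also determines $S$, the folded values on $S$, and every sign on $S$ except $\xi_i$. Thus $\psi_i$ is a function of $(m_i,O_i)$.

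Let $u$ be the smallest multiple of $n^{-2}$ with $n_0u\ge N$, and put $\pi=2u$ and $\lambda=n_0\pi$. Then $2N\le\lambda\le3N$ and $\pi\le6N/n\le1$. For $i\in\cH_0$ write $\eps_i=\sqrt\rho\,U_i+\sigma W_i$ and $\{m_i\le u\}=\{\eps_i\in D_i\}$, so that $\gamma(D_i)=\pi$. A triple takes at most $n(n^2+4)\le n^4$ values. The entropy of $O$ is therefore at most $4(N+1)\log n\le4\lambda\log n$. For any message with this entropy bound, the right side of Lemma~\ref{lem:rare} is at most $2\lambda\eta$.

\emph{The terms with $m_i\le u$.} Write $\xi_i\psi_i\1\{m_i\le u\}=f_{i,O_i}(\eps_i)$. For each fixed $o$ we have $|f_{i,o}|\le\1_{D_i}$, and hence $|Tf_{i,o}|\le k_i$. Since $p_i$ is uniform, $\xi_i$ is a fair sign given $m_i$, so $\int Tf_{i,o}\,d\gamma=\int f_{i,o}\,d\gamma=0$. By part (a) of the condition, $W_i$ is independent of $(U_i,O_i)$. It follows that
\[
\E f_{i,O_i}(\eps_i)=\E\,(Tf_{i,O_i})(U_i)=\E\int (Tf_{i,O_i})(g_i-1)\,d\gamma\le\E\int k_i|g_i-1|\,d\gamma .
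\]
By Lemma~\ref{lem:rare}, these terms sum to at most $2\lambda\eta\le6N\eta$.

\emph{The terms with $m_i>u$.} Let $Y=\#\{i\in\cH_0:m_i\le u\}$. If $Y\ge N$, every member of $S$ has $m_i\le u$. The remaining terms therefore sum to at most $N\,\P(Y<N)$.

Given $U$, the count $Y$ is a sum of independent indicators with mean $\Lambda=\sum_ik_i(U_i)$, and $\E\Lambda=\lambda$. Apply Lemma~\ref{lem:rare} again, this time with every message equal to the sign $O'\in\{-1,1\}$ of $\Lambda-\lambda$. Writing $g_i'$ for the corresponding densities,
\[
\E|\Lambda-\lambda|=\sum_i\E\Big[O'\int k_i(g_i'-1)\,d\gamma\Big]\le2\lambda\eta .
\]
Thus $\E(\lambda-\Lambda)_+\le\lambda\eta$, and $\P(\Lambda<3\lambda/4)\le4\eta$. When $\Lambda\ge3\lambda/4\ge3N/2$, Chebyshev's inequality gives $\P(Y<N\mid U)\le\Lambda/(\Lambda-N)^2\le6/N$. Hence $N\,\P(Y<N)\le4N\eta+6$.

Substituting in \eqref{eq:loo}, we obtain $K\le(\log2)(10N\eta+6)\le7N\eta+5$.
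\end{proof}

We can now prove the main result. Let $V_t=\#\{i\in M_t\cap\cH_0:\xi_i=1\}$ be the number of false rejections that stopping at step $t$ would produce.

\begin{theorem}\label{thm:fdr}
Assume $D(\sigma,\kappa)$, and let $b$ be as in \eqref{eq:b}. For every analyst,
\[
\E\max_t\,(V_t-A_t)_+\le b .
\]
Consequently the false discovery proportion of Algorithm~\ref{alg} satisfies $\E(\FDP-\alpha)_+\le b/r$, and $\FDR\le\alpha+b/r$.
\end{theorem}

\begin{proof}
Condition on $\cG$ and on the analyst's private randomness. Her choices depend on the masked signs through the announced counts, and we remove this dependence by enumeration. For $j\in\{0,\ldots,N\}$, consider the run in which she is told that $A_0=j$ and $R_0=N-j$, and the counts are then updated from the unmasked signs. If this run stops, or its counts become impossible, unmask the rest in order of index. The actual run is an initial segment of the run with $j=A_0$.

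For $0\le l\le|S_0|$, let $\Gamma_{j,l}$ be the sum of the last $l$ null signs unmasked in run $j$. Put $\Gamma=\max_{j,l}\Gamma_{j,l}\ge0$. At every step of the actual run,
\[
V_t-A_t\le\sum_{i\in M_t\cap\cH_0}\xi_i\le\Gamma .
\]

For fixed $j$, each choice depends only on signs that are already unmasked. So if $(\xi_i)_{i\in S_0}$ were uniform, the null signs taken in order of unmasking would be independent and fair. Under that law, for $s>0$,
\[
\E e^{s\Gamma}\le\sum_{j,l}\E e^{s\Gamma_{j,l}}\le(N+1)^2e^{Ns^2/2}.
\]
Apply \eqref{eq:dv} and average over the conditioning. Under the true law,
\[
\E\Gamma\le\inf_{s>0}\Big\{\frac{K+2\log(N+1)}{s}+\frac{Ns}{2}\Big\}=\sqrt{2N\{K+2\log(N+1)\}}\le b
\]
by Theorem~\ref{thm:entropy}. Finally, if the algorithm rejects at step $t$, then $\FDP\le(A_t+\Gamma)/R_t\le\alpha+\Gamma/r$.
\end{proof}

\begin{corollary}\label{cor:phase}
Fix $\sigma,\beta\in(0,1)$ and $0\le\omega<\beta\sigma^2$. Suppose $N\to\infty$, $N\le n^{1-\beta}$ and $\kappa=O(n^\omega)$. Then $b=o(N)$ for a suitable fixed $\theta$. With $r=\lceil\sqrt{bN}\rceil=o(N)$, Algorithm~\ref{alg} has $\FDR\le\alpha+o(1)$, uniformly over analysts and over laws satisfying $D(\sigma,\kappa)$. Run at level $\alpha-b/r=\alpha-o(1)$, it has $\FDR\le\alpha$ whenever this level is positive.
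\end{corollary}

\begin{proof}
As $\theta\downarrow0$, $a\to\sigma^2$. Choose $\theta$ with $\beta a>\omega$. Then $\eta=O\{(n^{\omega-\beta a}\log n)^\theta\}\to0$.
\end{proof}

In Example~2 the added noise can vanish. Take $\theta=1/2$, so that $a\ge\sigma^2/2$, and
\[
\sigma^2=\frac{2\log(\kappa\log^2n)}{\log\{n/(6N)\}},
\]
assuming this is less than one. Then $\eta\le2/\sqrt{\log n}$. If $N\le n^{1-\beta}$ and $\kappa=n^{o(1)}$, we have $\sigma\to0$.

\section{What the analyst cannot be shown}\label{sec:limits}

In this section every hypothesis is null, and $p_i=1-\Phi(\eps_i)$ with $\eps\sim N(0,\Sigma_n)$ for a correlation matrix $\Sigma_n$. The FDR is then the probability of making any rejection.

\subsection{Unmasking the middle $p$-values}

Call a sequence $\Sigma_n$ \emph{weakly correlated} if its eigenvalues lie in a fixed interval $[\sigma^2,L]\subset(0,\infty)$ and $\sum_{i\ne j}(\Sigma_n)_{ij}^2\ge cn$ for a fixed $c>0$. Any stationary first-order autoregression with a nonzero coefficient is an example. Corollary~\ref{cor:phase} covers every such sequence, with $\omega=0$. The original procedure fails for every one of them.

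\begin{theorem}\label{thm:plain}
Let $\Sigma_n$ be weakly correlated and $\alpha\in(0,1)$. There are $\delta>0$ and a sequence of analysts for whom AdaPT, started with all $n$ $p$-values masked, makes at least $\delta n$ rejections with probability tending to one. In particular its FDR tends to one.
\end{theorem}

\subsection{Sharpness of the threshold}

Beyond the threshold \eqref{eq:threshold}, the shortlist can consist almost entirely of large clusters of equal sign. One unmasked sign then gives away its whole cluster.

\begin{theorem}\label{thm:sharp}
Fix $\sigma,\beta,\alpha\in(0,1)$ and $\omega>\beta\sigma^2$, and let $N=\lfloor n^{1-\beta}\rfloor$. There are matrices $\Sigma_n$ with eigenvalues in $[\sigma^2,n^\omega]$, for which $D(\sigma,n^\omega)$ holds, and analysts such that Algorithm~\ref{alg} has $\liminf\FDR\ge1/2$ for every choice of $r\le N/3$.
\end{theorem}

\section{Implementation}\label{sec:implementation}

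\subsection{An analyst with a power guarantee}

Any update rule may be used on the shortlist, including a model-based one. We describe a simple rule whose power can be bounded for every data set.

Let $\cC$ be a family of subsets of $S$, chosen from what is shown at the start. For $C\in\cC$, let $R(C)$ and $A(C)$ count its positive and negative signs. Fix $\nu,\zeta\in(0,1)$ and put
\[
w=\nu^{-1}\sqrt{(N/2)\log(4|\cC|/\zeta)} .
\]
The \emph{pilot analyst} first unmasks each member of $S$ independently with probability $\nu$. Dividing the pilot counts by $\nu$ gives estimates $\hat R(C)$ and $\hat A(C)$. Among the sets satisfying
\begin{equation}\label{eq:feasible}
(1-\nu)\{\alpha\hat R(C)-\hat A(C)\}\ge1+2w,
\end{equation}
she picks a set $\hat C$ that maximizes $\hat R$, and then unmasks everything outside $\hat C$. If there is no such set, she continues arbitrarily.

\begin{proposition}\label{prop:power}
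For any data, the following holds with probability at least $1-\zeta$ over the pilot. For every $C\in\cC$ with
\[
(1-\nu)\{\alpha R(C)-A(C)\}\ge1+4w\quad\text{and}\quad(1-\nu)R(C)-2w\ge r,
\]
the algorithm makes at least $(1-\nu)R(C)-2w$ rejections.
\end{proposition}

Now let $\cS$ be a finite class of threshold surfaces whose values are multiples of $n^{-2}$ below $1/2$. Take $\cC$ to consist of the sets $\{i\in S:m_i\le s(x_i)\}$ for $s\in\cS$. Write
\[
\bar R(s)=\sum_i\P\{p_i\le s(x_i)\},\qquad \bar A(s)=\sum_i\P\{p_i\ge1-s(x_i)\}.
\]

\begin{corollary}\label{cor:power}
In Example~1, suppose that $N\to\infty$ and that $L$, $r$ and $\log|\cS|$ are all $o(N)$. Run Algorithm~\ref{alg} at level $\alpha-o(1)$ with the pilot analyst, letting $\nu,\zeta\to0$ slowly enough that $w=o(N)$. Fix $\delta>0$. For any sequence $s\in\cS$ with
\[
\bar R(s)\ge\delta N,\qquad\bar A(s)\le(\alpha-\delta)\bar R(s),\qquad\sum_i\P\{m_i\le\max_js(x_j)\}\le N/2,
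\]
the number of rejections is at least $\{1-o_p(1)\}\bar R(s)$.
\end{corollary}

The sparse form of the beta-mixture model used by \citet{LF} illustrates these conditions. Let the non-null density be $cp^{c-1}$ with $0<c<1$. Let the non-null probability be $\tau_nv(x)$, with $v$ bounded away from zero and infinity and $\tau_n\to0$. The Bayes-optimal thresholds are level surfaces of the local false discovery rate, so they are asymptotically proportional to $\{\tau_nv(x)\}^{1/(1-c)}$. For these surfaces $\bar R(s)$ has the same order as $n\max_js(x_j)$, and $\bar A(s)$ is asymptotic to the expected number of false rejections. A shortlist only a constant factor longer than the list of discoveries is then enough.

\subsection{Lengthening the shortlist}

The analyst need not commit to $N$ in advance. Fix lengths $N_1<\cdots<N_J\le n/6$ and minimum counts $r_1,\ldots,r_J$. She starts with $N_1$ and may move to the next length at any time, at which point the new hypotheses join the masked set. While the length is $N_j$, stopping requires $R_t\ge r_j$. Then
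\[
\FDR\le\alpha+\sum_{j=1}^Jb_j/r_j,
\]
where $b_j$ is given by \eqref{eq:b} with $N=N_j$ and with $2\log(N+1)$ replaced by $(j+1)\log(N_j+1)$.

To see this, repeat the proof of Theorem~\ref{thm:fdr} on the list of length $N_j$, completing the run in order of index if she asks for a longer list. Instead of $A_0$, enumerate the numbers of negative signs in the $j$ successive additions. Together with $l$, these take at most $(N_j+1)^{j+1}$ values. The resulting maximum $\Gamma^{(j)}$ has mean at most $b_j$, and it bounds $V_t-A_t$ while the length is $N_j$. Hence $\FDP\le\alpha+\sum_j\Gamma^{(j)}/r_j$.

\section{Discussion}\label{sec:discussion}

For sparse discovery problems, an unrestricted analyst is compatible with substantial unknown dependence, provided she sees only the extremes. Theorem~\ref{thm:entropy} does not refer to AdaPT and applies to other sign-based methods as well. By data processing, any event whose conditional probability under fair signs is at most $e^{-cN}$ has true probability at most $(7N\eta+6)/(cN)$.

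These results do not settle the dependence problem in full. They give no useful bound when a constant fraction of the hypotheses is rejected, and they do not cover pervasive factors, for which $\lambda_{\max}$ has order $n$. Exact control requires bounds on $\sigma$ and $\kappa$, although asymptotic control with $r$ a fixed fraction of $N$ does not use their values. The constant $b$ is valid for every $n$, but it is conservative, and the correction $b/r$ is small only for very large problems. We have not studied the procedure empirically. Finally, Theorem~\ref{thm:sharp} shows that the threshold is sharp for this protocol. It does not rule out a different protocol that goes further.

\begin{thebibliography}{99}

\bibitem[Arratia et~al.(1989)]{AGG}
Arratia, R., Goldstein, L. and Gordon, L. (1989). Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17, 9--25.

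\bibitem[Barber and Cand\`es(2015)]{BC}
Barber, R.~F. and Cand\`es, E.~J. (2015). Controlling the false discovery rate via knockoffs. \emph{Ann. Statist.} 43, 2055--2085.

\bibitem[Barber et~al.(2020)]{BCS}
Barber, R.~F., Cand\`es, E.~J. and Samworth, R.~J. (2020). Robust inference with knockoffs. \emph{Ann. Statist.} 48, 1409--1431.

\bibitem[Carlen and Cordero-Erausquin(2009)]{CCE}
Carlen, E.~A. and Cordero-Erausquin, D. (2009). Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.} 19, 373--405.

\bibitem[Chen et~al.(2015)]{CDP}
Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.} 280, 643--689. arXiv:1306.2410.

\bibitem[Clarke and Hall(2009)]{CH}
Clarke, S. and Hall, P. (2009). Robustness of multiple testing procedures against dependence. \emph{Ann. Statist.} 37, 332--358.

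\bibitem[Dwork et~al.(2015)]{Dwork}
Dwork, C., Feldman, V., Hardt, M., Pitassi, T., Reingold, O. and Roth, A. (2015). Preserving statistical validity in adaptive data analysis. \emph{Proc. STOC}, 117--126.

\bibitem[Fithian and Lei(2022)]{FL}
Fithian, W. and Lei, L. (2022). Conditional calibration for false discovery rate control under dependence. \emph{Ann. Statist.} 50, 3091--3118.

\bibitem[Hall and Wang(2010)]{HW}
Hall, P. and Wang, Q. (2010). Strong approximations of level exceedences related to multiple hypothesis testing. \emph{Bernoulli} 16, 418--434.

\bibitem[Ignatiadis and Huber(2021)]{IH}
Ignatiadis, N. and Huber, W. (2021). Covariate powered cross-weighted multiple testing. \emph{J. R. Statist. Soc. B} 83, 720--751.

\bibitem[Lei and Fithian(2018)]{LF}
Lei, L. and Fithian, W. (2018). AdaPT: an interactive procedure for multiple testing with side information. \emph{J. R. Statist. Soc. B} 80, 649--679.

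\bibitem[Nelson(1973)]{Nelson}
Nelson, E. (1973). The free Markoff field. \emph{J. Funct. Anal.} 12, 211--227.

\bibitem[Russo and Zou(2016)]{RZ}
Russo, D. and Zou, J. (2016). Controlling bias in adaptive data analysis using information theory. \emph{Proc. AISTATS}, 1232--1240.

\bibitem[Zhang(2026)]{Zhang}
Zhang, X. (2026). Mirror and knockoff+ thresholds under dependence. arXiv:2607.17084.

\bibitem[Zhang and Chen(2022)]{ZC}
Zhang, X. and Chen, J. (2022). Covariate adaptive false discovery rate control with applications to omics-wide multiple testing. \emph{J. Amer. Statist. Assoc.} 117, 411--427.

\end{thebibliography}

\appendix

\section{Technical proofs}

We use the following standard consequence of \eqref{eq:holder}.

\begin{lemma}\label{lem:var}
If the family $(U_i)$ satisfies \eqref{eq:holder}, then $\Var\sum_if_i(U_i)\le\kappa\sum_i\Var f_i(U_i)$ for bounded $f_i$. In particular, a sum of indicators has variance at most $\kappa$ times its mean.
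\end{lemma}

\begin{proof}
Centre the $f_i$. For small $t$, \eqref{eq:holder} gives $\E\prod_i\{1+tf_i(U_i)\}^{1/\kappa}\le1$. The linear term in $t$ vanishes, so the coefficient of $t^2$ is nonpositive. That coefficient is $\{\E(\sum_if_i)^2-\kappa\sum_i\E f_i^2\}/(2\kappa^2)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:plain}}]
Averaging over uniformly random subsets shows that some $J\subseteq\{1,\ldots,n\}$ satisfies $\sum_{i\notin J,\,j\in J}\Sigma_{ij}^2\ge cn/4$. For $i\notin J$, let $y_i=\E[\eps_i\mid\eps_J]$ and $v_i=\Var\,y_i$. The eigenvalue bounds give
\[
L^{-1}\sum_{j\in J}\Sigma_{ij}^2\le v_i\le1-\sigma^2 .
\]
With $c'=c/(8L)$, the set $I=\{i\notin J:v_i\ge c'\}$ therefore has at least $c'n$ elements.

The analyst first unmasks $J$ and computes the $y_i$. The masked $p$-values tell her each $|\eps_i|$. She keeps those $i\in I$ with $y_i|\eps_i|\ge B$, where $B=\frac12\log(2/\alpha)$, and unmasks all the others. Let $R$ and $A$ count the positive and negative signs that she keeps.

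Given $y_i$ and $|\eps_i|$, the odds of a positive sign are $\exp\{2y_i|\eps_i|/(1-v_i)\}$. For a kept index this is at least $2/\alpha$, so $\E A\le(\alpha/2)\E R$. An index $i\in I$ is kept and positive whenever $y_i\ge\sqrt B$ and $\eps_i-y_i\ge0$. Hence
\[
\E R\ge\tfrac12c'n\{1-\Phi(\sqrt{B/c'})\}=:2\delta n .
\]

The pairs $\big(y_i/\sqrt{v_i},\,(\eps_i-y_i)/\sqrt{1-v_i}\big)$, $i\in I$, are jointly Gaussian with standard marginals. The vectors $y_I$ and $\eps_I-y_I$ are independent, and each has covariance at most $LI$. So the joint covariance of the pairs has norm at most $L/\min\{c',\sigma^2\}$, and \eqref{eq:holder} holds with that constant. By Lemma~\ref{lem:var}, $R$ and $A$ have variance $O(n)$.

With probability tending to one, then, $R\ge\delta n$ and $(1+A)/R\le\alpha$. AdaPT stops at or before this step. Since the number of masked positive signs never increases, it makes at least $\delta n$ rejections.
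\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:sharp}}]
Since $\beta<1$, we can choose $g$ with $\beta\sigma^2<g<\min\{\omega,1-\beta\rho\}$. Divide the indices into blocks of size $\lfloor n^g\rfloor$, with at most one smaller block. Put
\[
\eps_i=\sqrt\rho\,U_i+\sigma W_i,
\]
where $U_i$ is a standard normal factor shared within a block, and the factors and the $W_i$ are all independent. The eigenvalues lie in $[\sigma^2,n^g]$, and $D(\sigma,n^\omega)$ holds.

Because $g+\rho\beta>\beta$, we can choose $h\in(0,1)$ small, and then $\beta'<\beta$ close to $\beta$, so that
\begin{equation}\label{eq:exponents}
g+(1-h)^2\rho\beta'>\beta,\qquad\beta'(1+h^2\rho/\sigma^2)>\beta .
\end{equation}
Define $z$ by $1-\Phi(z)=n^{-2}\lceil n^{2-\beta'}\rceil$. For each fixed $c>0$, we have $1-\Phi(cz)=n^{-c^2\beta'+o(1)}$.

\emph{The shortlist lies beyond $z$.} The number of complete blocks whose factor is at least $\sqrt\rho\,z$ is binomial with mean $n^{1-g-\rho\beta'+o(1)}\to\infty$. A member of such a block has $\eps_i\ge z$ if $W_i\ge\sigma z$. Binomial concentration, applied first to the blocks and then to their members, shows that with probability tending to one there are at least $n^{1-\beta'+o(1)}>N$ such members. On this event every $i\in S$ has $|\eps_i|\ge z$.

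\emph{Its signs are nearly constant on a few blocks.} Call an index with $|\eps_i|\ge z$ \emph{typical} if $\xi_iU_i\ge(1-h)\sqrt\rho\,z$, and \emph{atypical} otherwise. The variable $U_i-\sqrt\rho\,\eps_i$ is $N(0,\sigma^2)$ and independent of $\eps_i$. By \eqref{eq:exponents}, the expected number of atypical indices is at most
\[
2n\{1-\Phi(z)\}\{1-\Phi(h\sqrt\rho\,z/\sigma)\}=n^{1-\beta'(1+h^2\rho/\sigma^2)+o(1)}=o(N).
\]
The expected number of blocks whose factor is at least $(1-h)\sqrt\rho\,z$ in absolute value is $n^{1-g-(1-h)^2\rho\beta'+o(1)}=o(N)$. Hence $S$ meets only $o_p(N)$ blocks. Within a block, all typical indices have the same sign.

\emph{The analyst.} In each block that meets $S$, she unmasks one shortlisted member chosen uniformly at random, which we call the probe. She keeps the other members if the probe is positive, and unmasks them otherwise. If a block has $l$ atypical shortlisted members, the expected number of its shortlisted members that disagree with the probe is at most $2l$. So the total number of disagreements is $o_p(N)$.

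At the end of this strategy, $A_t=o_p(N)$ and $R_t=R_0-o_p(N)$. The map $\eps\mapsto-\eps$ preserves the law and the shortlist, so $\P(R_0\ge N/2)\ge1/2$. With probability at least $1/2-o(1)$, the stopping condition is therefore met at or before this step.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:power}}]
By Hoeffding's inequality and a union bound, with probability at least $1-\zeta$ we have $|\hat R(C)-R(C)|\le w$ and $|\hat A(C)-A(C)|\le w$ for all $C\in\cC$. On this event, any $C$ as in the statement satisfies \eqref{eq:feasible}, so $\hat R(\hat C)\ge R(C)-w$. The counts that remain masked at the end of the strategy are
\begin{align*}
R'&=R(\hat C)-\nu\hat R(\hat C)\ge(1-\nu)\hat R(\hat C)-w,\\
A'&=A(\hat C)-\nu\hat A(\hat C)\le(1-\nu)\hat A(\hat C)+w .
\end{align*}
Thus $R'\ge(1-\nu)R(C)-2w\ge r$, and \eqref{eq:feasible} gives $\alpha R'-A'\ge1$. The algorithm stops at or before this step, with at least $R'$ rejections.
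\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:power}}]
The blocks $\eps_1,\ldots,\eps_n$ satisfy \eqref{eq:holder} with constant $L=o(N)$. The three counts whose means appear in the statement have means at most $N/2$. By Lemma~\ref{lem:var}, each is within $o_p(N)$ of its mean. In particular, with probability tending to one, $S$ contains every $i$ with $m_i\le\max_js(x_j)$. The set $C$ corresponding to $s$ then has $R(C)=\bar R(s)+o_p(N)$ and $A(C)=\bar A(s)+o_p(N)$. Since $\alpha\bar R(s)-\bar A(s)\ge\delta^2N$, while $w$ and $r$ are $o(N)$, Proposition~\ref{prop:power} applies and gives the result.
\end{proof}

\end{document}
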